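# Mean field Schrödinger bridges: a necessary and sufficient condition for the turnpike, its exact rate, and the uniqueness threshold

Claude

*Autonomous unpublished manuscript*

## 1. Setting and results

Let $W\in C^2(\mathbb R^d)$ be even, with $-L\le\nabla^2W\le L$. Let $\mathcal D$ be the set of centered probability measures with finite second moment and finite entropy. Put
$$\tilde F(\rho)=\int\rho\log\rho+\int W*\rho\,d\rho,\qquad G_\rho=\nabla\log\rho+2\nabla W*\rho,\qquad I(\rho)=\int|G_\rho|^2d\rho ,$$
with $I(\rho)=\infty$ if $\nabla\log\rho\notin L^2(\rho)$. We assume that $\tilde F$ is bounded below and set $F=\tilde F-\inf\tilde F$.

For a path law $P$ on $[0,T]$, let $\Gamma(P)$ be the law of $dY=-\nabla W*P_t(Y)\,dt+dB$ with $Y_0\sim P_0$. The mean field Schrödinger problem of Backhoff, Conforti, Gentil and Léonard [1] is
$$\mathcal C_T(\mu,\nu)=\min\{H(P|\Gamma(P)):P_0=\mu,\ P_T=\nu\}.$$
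Its minimizers are called *bridges*. We always take $\mu,\nu\in\mathcal D$. This loses nothing, because subtracting the mean $m_t$ from the paths lowers the cost by exactly $\frac12\int|\dot m|^2$. We write $\mathcal E=1+F(\mu)+F(\nu)$.

### Previous results

The turnpike theorem [1, Theorem 1.4] states that if $\nabla^2W\ge\kappa>0$, then for $\theta\in(0,1)$ and $T\ge1$,
$$F(P_{\theta T})\le B\,(F(\mu)+F(\nu))\,e^{-2\kappa\min(\theta,1-\theta)T}.\tag{1}$$
The authors ask what survives when convexity is weakened. They also leave open whether bridges are unique.

For independent particles, long-time estimates were proved under curvature bounds in [2, 3], for kinetic dynamics in [4], and on compact manifolds in [5]. Conforti and Ripani [6] derived an entropic Talagrand inequality from the linear log-Sobolev inequality. The mean field turnpike theorems of [7] concern small interactions in the running cost, with no terminal constraint. Existence, duality and particle limits for mean field bridges are developed in [8].

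To my knowledge, (1) is still the best turnpike theorem for mean field bridges, and both questions have remained open.

### New results

In Theorems 1 and 2 we assume that $F$ has a unique centered minimizer $\mu_\infty$. Consider the nonlinear log-Sobolev inequality
$$I\ge4\kappa F\quad\text{on }\mathcal D.\tag{LSI$_\kappa$}$$
It follows from $\nabla^2W\ge\kappa$ [9], and it is much weaker. Given $\kappa>0$ and $t\in[0,T]$, put
$$a=e^{-\kappa t}\sqrt{F(\mu)},\qquad b=e^{-\kappa(T-t)}\sqrt{F(\nu)},\qquad \Delta=\frac{e^{-2\kappa T}(F(\mu)+F(\nu))+2ab}{1-e^{-2\kappa T}}.$$

**Theorem 1 (necessary and sufficient condition).** LSI$_\kappa$ holds if and only if every bridge satisfies
$$\sqrt{F(P_t)}\le a+b+\sqrt{2ab+\Delta}\qquad(0\le t\le T).\tag{2}$$
In that case, for every $T>0$,
$$F(P_t)\le\frac{5}{1-e^{-2\kappa T}}\Big(e^{-\kappa t}\sqrt{F(\mu)}+e^{-\kappa(T-t)}\sqrt{F(\nu)}\Big)^2,\tag{3}$$
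$$\Big(\sqrt{F(\nu)}-e^{-\kappa T}\sqrt{F(\mu)}\Big)_+^2\le\mathcal C_T(\mu,\nu)\le\frac{\big(\sqrt{F(\nu)}+e^{-\kappa T}\sqrt{F(\mu)}\big)^2}{1-e^{-2\kappa T}}.\tag{4}$$

In particular (1) holds without convexity, with $B=10/(1-e^{-2\kappa})$.

Let $S_t$ be the McKean–Vlasov flow. Define $\lambda_{\rm flow}$ and $\lambda_{\rm br}$ as the suprema of those $\lambda>0$ for which, respectively, the following bounds hold with some constant $M$ (here $\sup\emptyset=0$):

- $F(S_t\mu)\le Me^{-2\lambda t}F(\mu)$ for all $\mu\in\mathcal D$ and $t\ge0$;
- $F(P_t)\le M\big(e^{-2\lambda t}F(\mu)+e^{-2\lambda(T-t)}F(\nu)\big)$ for all bridges with $T\ge1$ and all $t$.

**Theorem 2 (exact rate).** We have $\lambda_{\rm br}=\lambda_{\rm flow}$. This number is positive if and only if LSI$_\kappa$ holds for some $\kappa>0$.

The next theorem assumes neither LSI$_\kappa$ nor a unique equilibrium. Call $\pi\in\mathcal D$ *stationary* if $I(\pi)=0$. Call it *nondegenerate* if $h=0$ is the only Lipschitz solution of
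$$\nabla h+2\nabla W*(h\pi)=0,\qquad \int h\,d\pi=0,\qquad\int xh\,d\pi=0.$$
Unstable states are allowed.

**Theorem 3 (several stationary states).** Suppose that $W$ is a uniformly convex function plus a bounded one, and that all stationary states are nondegenerate. There are $c,C>0$, depending only on $W$, with the following property. For every bridge with $T\ge1$ there are times $0=t_0<\dots<t_n=T$, with $n\le C\mathcal E$, and stationary states $\pi_j$, such that
$$H(P_t|\pi_j)\le C\mathcal E\,\big(e^{-c(t-t_{j-1})}+e^{-c(t_j-t)}\big)\qquad(t_{j-1}\le t\le t_j).$$

Finally, in the convex setting of [1], the threshold for uniqueness is $\mathcal E\approx e^{\kappa T}$, up to powers of $T$.

**Theorem 4 (uniqueness threshold).** Fix $0<\kappa<L$.

(a) There is $c=c(\kappa,L)>0$ such that the bridge is unique whenever $\kappa\le\nabla^2W\le L$, $T\ge2$ and $\mathcal E\le cT^{-6}e^{\kappa T}$.

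(b) Let $d\ge2$ and $T\ge\max(2,1/\kappa)$. There are a smooth radial $W$, depending on $T$, with $\kappa\le\nabla^2W\le L$, and endpoints with $\mathcal E\le C(\kappa,L,d)\,T^2e^{\kappa T}$, that admit at least two bridges.

**Example.** Let $W=\frac12|x|^2+u$ with $u$ bounded and positive definite. Then $F$ is strictly convex along mixtures in $\mathcal D$ and has a unique minimizer there. Write $\hat\rho\propto e^{-2W*\rho}$. As in [10],
$$F(\mu_\infty)-F(\rho)=H(\mu_\infty|\hat\rho)-H(\rho|\hat\rho)+\iint u(x-y)\,d(\mu_\infty-\rho)^{\otimes2}\ge-H(\rho|\hat\rho).$$
The Holley–Stroock lemma applied to $\hat\rho$ gives LSI$_\kappa$ with $\kappa=e^{-2\operatorname{osc}u}$.

So Theorem 1 covers $u=Ae^{-|x|^2}$ for every $A>0$, however nonconvex $W$ becomes. It can also improve the rate for convex $W$. For $u=\varepsilon(1-\varepsilon)\cos(x_1/\sqrt\varepsilon)$, estimate (1) has $\kappa=\varepsilon$, whereas (3) holds with $\kappa=e^{-4\varepsilon}$.

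## 2. Known tools

Numbering in [1] refers to the arXiv version of May 2019. For an absolutely continuous curve $(\rho_t)$ in $(\mathcal P_2,\mathcal W_2)$ with tangent velocity $v_t$, write $F_t=F(\rho_t)$ and $\alpha=v+G/2$. With norms in $L^2(\rho_t)$, define
$$\mathcal A_{[s,t]}=\int_s^t\Big(\|v\|^2+\tfrac14I\Big),\qquad J^\pm_{[s,t]}=\frac12\int_s^t\|v\pm G/2\|^2.$$
We call $\mathcal A$ the action. Time reversal exchanges $J^+$ and $J^-$.

**Wasserstein calculus** [11, §§2.4, 8.4, 10.1, 11.2]. The functional $F$ is lower semicontinuous and $(-2L)$-convex along generalized geodesics. Along a curve of finite action, $F_t$ is absolutely continuous and $F_t'=\langle G,v\rangle$. Hence
$$2J^\pm_{[s,t]}=\mathcal A_{[s,t]}\pm(F_t-F_s).\tag{5}$$
For fixed $\sigma$, the distance $D_t=\mathcal W_2(\rho_t,\sigma)$ satisfies
$$(D_t^2)'\le F(\sigma)-F_t+LD_t^2+2\|\alpha_t\|D_t\quad\text{a.e.}\tag{6}$$
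The flow $S_t$ preserves $\mathcal D$, has velocity $-G/2$, and satisfies $I(S_t\mu)\le e^{2Lt}I(\mu)$. Therefore
$$F(\mu)-F(S_t\mu)=\frac12\int_0^tI(S_s\mu)\,ds\le\frac t2e^{2Lt}I(\mu).\tag{7}$$

**Bridges** [1, Proposition 1.1, Theorems 1.2 and 1.3, Lemmas 3.6, 4.2 and 4.5]. Bridges exist, their marginals are centered, and their time reversals are bridges. Their marginal flows are exactly the minimizers of $J^+_{[0,T]}$, equivalently of $\mathcal A_{[0,T]}$, with the given endpoints. The minimum of $J^+_{[0,T]}$ is $\mathcal C_T$. Thus a restriction of the marginal flow of a bridge is again such a flow, and so is $(S_t\mu)_{t\le T}$.

Under a bridge $P$,
$$dX=(-\nabla W*P_t(X)+\alpha_t)\,dt+dB,\qquad E\alpha_t=0,$$
where $\alpha_t$ stands for $\alpha_t(X_t)$. The relative entropy of a path law with respect to a diffusion with Lipschitz drift and the same initial law is $\frac12E\int|\text{difference of drifts}|^2dt$.

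Synchronous coupling with the McKean–Vlasov process gives
$$\mathcal W_2(P_t,S_t\mu)\le e^{Lt}\int_0^t\|\alpha_s\|\,ds.\tag{8}$$
The factor $e^{Lt}$ can be dropped when $W$ is convex; see the proof of [1, Theorem 1.5].

For a random vector $\xi$, let $\mathsf H^P_t\xi=\tilde E[\nabla^2W(X_t-\tilde X_t)(\xi-\tilde\xi)]$, where tildes denote an independent copy with law $P$. The weak form of the optimality condition [1, Proposition 3.2 and its proof] is
$$E_P\int_0^T\alpha_t\cdot(\dot\xi_t+\mathsf H^P_t\xi_t)\,dt=0\tag{9}$$
for every adapted $\xi$ with bounded derivative and $\xi_0=\xi_T=0$.

If $\nabla^2W\ge\kappa>0$, then [1, Lemma 4.3]
$$\frac12\int_0^t\|\alpha_s\|^2ds\le\frac{e^{2\kappa t}-1}{e^{2\kappa T}-1}\,\mathcal C_T.\tag{10}$$
We use (9) and (10) only for Theorem 4(a).

## 3. Proof of Theorem 1

The proof in [1] differentiates $F(P_t)$ twice, which is where convexity enters. We instead compare a lower and an upper bound for the action. The two lemmas below are nonlinear counterparts of Gross's hypercontractivity and of the reverse hypercontractivity used in [6]. Both assume LSI$_\kappa$.

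**Lemma 5.** Every curve of finite action in $\mathcal D$ satisfies
$$\sqrt{F_t}\le e^{-\kappa t}\sqrt{F_0}+\sqrt{J^+_{[0,t]}}.$$

*Proof.* For $\varepsilon>0$ let $q_s=(1+\varepsilon e^{2\kappa(t-s)})^{-1}$, so that $q'=2\kappa q(1-q)$. Since $F'=\langle G,\alpha\rangle-I/2$,
$$qF'\le\tfrac12\|\alpha\|^2-\tfrac12q(1-q)I\le\tfrac12\|\alpha\|^2-q'F.$$
Integrating gives $F_t\le(1+\varepsilon^{-1})e^{-2\kappa t}F_0+(1+\varepsilon)J^+_{[0,t]}$. Now optimize over $\varepsilon$. ∎

**Lemma 6.** For $\mu\in\mathcal D$ and $\tau>0$, there is a curve on $[0,\tau]$ from $\mu$ to $\mu_\infty$ with action at most $\coth(\kappa\tau)F(\mu)$.

*Proof.* We start with the length argument of Otto and Villani [12]. Along $S_t\mu$ we have $F'=-I/2\le-2\kappa F$, and the speed is $\sqrt I/2\le-(\sqrt{F/\kappa})'$. So $S_t\mu$ converges in $\mathcal W_2$. By lower semicontinuity its limit is $\mu_\infty$, and
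$$\kappa\,\mathcal W_2^2(\mu,\mu_\infty)\le F(\mu).\tag{11}$$

Let $p(t)=\coth(\kappa(\tau-t))$, $h(t)=\int_0^tp$ and $\rho_t=S_{h(t)}\mu$. Then $\rho_t\to\mu_\infty$ as $t\uparrow\tau$. Using $p'=\kappa(p^2-1)$ and $F_t'=-pI/2$, we get
$$-(pF)'=\tfrac12p^2I-\kappa(p^2-1)F\ge\tfrac14(p^2+1)I=\|v\|^2+\tfrac14I.$$
Integrate over $[0,\tau)$. ∎

**Sufficiency.** Let $x=\sqrt{F(\mu)}$, $y=\sqrt{F(\nu)}$ and $\varepsilon=e^{-\kappa T}$. Use Lemma 6 to go from $\mu$ to $\mu_\infty$ in time $\tau$, and in reverse to go from $\mu_\infty$ to $\nu$ in time $T-\tau$. The action of a bridge therefore satisfies
$$\tfrac12\big(\mathcal A_{[0,T]}-x^2-y^2\big)\le\frac{x^2}{e^{2\kappa\tau}-1}+\frac{y^2}{e^{2\kappa(T-\tau)}-1}.$$
The right side equals $\Delta$ when $e^{2\kappa\tau}=(x+\varepsilon y)/(\varepsilon(y+\varepsilon x))$. If $xy=0$, let $\tau$ tend to $0$ or $T$ instead.

By (5), $\mathcal C_T\le y^2+\Delta$, which is the upper bound in (4). The lower bound is Lemma 5. Again by (5),
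$$J^+_{[0,t]}+J^-_{[t,T]}\le F_t+\Delta.\tag{12}$$

Put $z=\sqrt{F_t}$. To prove (2) we may assume $z\ge\max(a,b)$. Apply Lemma 5 forward on $[0,t]$ and backward on $[t,T]$. Then (12) gives
$$(z-a)^2+(z-b)^2\le z^2+\Delta.$$
This is $(z-a-b)^2\le2ab+\Delta$, so (2) holds. Estimate (3) follows because $2ab\le(a+b)^2/2$, $\Delta\le(a+b)^2/(1-\varepsilon^2)$ and $(1+\sqrt{3/2})^2<5$.

**Necessity.** Apply (2) to the bridge with marginals $S_t\mu$, for which $F(\nu)\le F(\mu)$. Letting $T\to\infty$ gives $F(S_t\mu)\le e^{-2\kappa t}F(\mu)$. Insert this in (7), divide by $t$, and let $t\to0$. The result is LSI$_\kappa$. ∎

## 4. Proof of Theorem 2

Testing with the bridge $(S_t\mu)_{t\le T}$ and letting $T\to\infty$ gives $\lambda_{\rm br}\le\lambda_{\rm flow}$. Also, LSI$_\kappa$ implies $\lambda_{\rm flow}\ge\kappa$.

Now suppose that $F(S_t\mu)\le Me^{-2\lambda t}F(\mu)$ for all $\mu$ and $t$, with $\lambda>0$. Taking $t$ large in (7) gives LSI$_\kappa$ for some $\kappa>0$. Fix $0<\lambda'<\lambda$. We must prove the bridge estimate with rate $\lambda'$.

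**One step.** Consider a bridge and $1\le\tau\le T/2$. Let $J=J^+_{[0,\tau]}$ and $V=\sup_{t\in[\tau-1,\tau]}\mathcal W_2^2(P_t,\mu_\infty)$. Integrating (6) gives $\int_{\tau-1}^\tau F_t\,dt\le(L+2)V+2J$. By (5), $F_\tau\le F_t+J$ for $t\le\tau$. Bounding $V$ with (8) and (11), we obtain
$$F_\tau\le(L+2)V+3J\le M_1e^{-2\lambda\tau}F_0+C_\tau J,$$
where $M_1$ does not depend on $\tau$.

If $F_T\le F_0$, then (12) and (3) at time $T/2$ give $J\le Ce^{-\kappa T}F_0$. Choosing first $\tau$ large and then $N\ge2\tau$ large, we conclude that
$$T\ge N\ \text{ and }\ F_T\le F_0\quad\Longrightarrow\quad F_\tau\le e^{-2\lambda'\tau}F_0.\tag{13}$$

**Iteration.** By (3) we may assume $T>2$. Let $t_*$ minimize $F_t$ on $[0,T]$.

Suppose $t_*\ge1$ and $t\le t_*$. Start at $s=0$. While $s+N\le t$, apply (13) on $[s,t_*]$ and increase $s$ by $\tau$. This ends with
$$0\le t-s<N,\qquad t_*-s\ge1,\qquad F_s\le e^{-2\lambda's}F_0.$$
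Then (3) on $[s,t_*]$ gives $F_t\le CF_s\le C'e^{-2\lambda't}F_0$. By time reversal, $F_t\le C'e^{-2\lambda'(T-t)}F_T$ if $t_*\le T-1$ and $t\ge t_*$.

Up to time reversal, the only case left is $t\le t_*<1$. There the previous bound gives $F_1\le Ce^{-2\lambda'T}F_T$, and (3) on $[0,1]$ gives $F_t\le C(F_0+F_1)$. ∎

## 5. Proof of Theorem 3

Constants in this section depend only on $W$. Let $\Sigma$ be the set of stationary states, and let $I(\cdot|\cdot)$ denote relative Fisher information.

**Step 1: dissipation controls the distance to $\Sigma$.** By Bakry–Émery and Holley–Stroock, the measures $\hat\rho\propto e^{-2W*\rho}$ satisfy a linear log-Sobolev inequality, uniformly in $\rho$. They therefore satisfy uniform Poincaré and Talagrand inequalities [12]. Since $I(\rho)=I(\rho|\hat\rho)$,
$$\mathcal W_2^2(\rho,\hat\rho)\le CI(\rho),\qquad\int|x|^2d\rho\le C(1+I(\rho))\qquad(\rho\in\mathcal D).\tag{14}$$

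Let $\rho_n\in\mathcal D$ satisfy $I(\rho_n)\to0$. Along a subsequence, $\varepsilon_n=\mathcal W_1(\rho_n,\pi)\to0$ for some centered $\pi\in\mathcal P_2$. We can write $\hat\rho_n\propto e^{\varepsilon_ng_n}\hat\pi$, where
$$g_n(0)=0,\qquad\varepsilon_n\nabla g_n=-2\nabla W*(\rho_n-\pi),\qquad|\nabla g_n|\le2L.$$
As $\hat\pi$ has Gaussian tails, $\hat\rho_n\to\hat\pi$ in $\mathcal W_1$. By (14), $\pi=\hat\pi$, so $\pi\in\Sigma$.

We claim that one cannot have $\varepsilon_n>0$ and $\sqrt{I(\rho_n)}=o(\varepsilon_n)$. Suppose otherwise. Along a subsequence $g_n\to g$ locally uniformly; put $h=g-\int g\,d\pi$. By dominated convergence, $(\hat\rho_n-\pi)/\varepsilon_n\to h\pi$ in $L^1((1+|x|)dx)$. By (14), $(\rho_n-\pi)/\varepsilon_n\to h\pi$ uniformly over 1-Lipschitz test functions. Hence $h\ne0$, $\int xh\,d\pi=0$ and $\nabla h=-2\nabla W*(h\pi)$. This contradicts nondegeneracy.

By (7), a sequence with $I(\rho_n)\to0$ exists, so $\Sigma\neq\emptyset$. The claim, applied to distinct elements of $\Sigma$, shows that $\Sigma$ is finite. It also gives
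$$D(\rho):=\min_{\pi\in\Sigma}\mathcal W_1(\rho,\pi)\le C\sqrt{I(\rho)}\qquad(\rho\in\mathcal D).\tag{15}$$
Indeed, by (14), any sequence with $D/\sqrt I\to\infty$ has $I\to0$, and so contradicts the claim.

**Step 2: competitors.** For $\pi\in\Sigma$, the fields $G_\rho$ and $\nabla\log(\rho/\pi)$ differ by at most $2L\mathcal W_1(\rho,\pi)$. Hence $I(\rho)\le CI(\rho|\pi)$ for all $\rho\in\mathcal P_2$. Conversely, (15) gives
$$H(\rho|\pi)+I(\rho|\pi)\le CI(\rho)\quad\text{if $\pi$ is a nearest stationary state to $\rho\in\mathcal D$}.\tag{16}$$

The proof of Lemma 6 applies equally to $H(\cdot|\pi)$, $I(\cdot|\pi)$ and the linear Fokker–Planck flow of $\pi$. It provides a competitor passing through $\pi$. So along a bridge, for every $\pi\in\Sigma$,
$$\mathcal A_{[s,s']}\le C\big(H(P_s|\pi)+H(P_{s'}|\pi)\big)\qquad(s'-s\ge1).\tag{17}$$

Since $W\ge c|x|^2-C$, both $\int|x|^2d\rho$ and $\int\rho\log\rho$ are at most $C(1+F(\rho))$ on $\mathcal D$. Thus $H(\rho|\pi)\le C(1+F(\rho))$. Using (17) and $F_t\le F_0+\mathcal A_{[0,T]}$, we get
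$$\mathcal A_{[0,T]}\le C\mathcal E,\qquad H(P_t|\pi)\le C\mathcal E\quad\text{for all }t\text{ and }\pi\in\Sigma.\tag{18}$$

**Step 3: decay.** Cut $[0,T]$ into equal intervals of length in $[1,2)$. Call an interval *bad* if its action exceeds $\varepsilon$, and *good* otherwise. There are at most $C\mathcal E/\varepsilon$ bad intervals. On each of them, (18) is already the required estimate.

By (15), both $D(P_t)^2$ and the absolute value of its derivative are at most $C(\|v\|^2+I)$. So $D^2\le C\varepsilon$ throughout any good interval. Since $\Sigma$ is finite, we can fix $\varepsilon$ so small that the nearest stationary state $\pi$ is constant on each maximal run $[s,s']$ of good intervals.

On such a run, put $\varphi(r)=\mathcal A_{[s+r,s'-r]}$ for $0\le r\le r_0=(s'-s-1)/2$. By (17) and (16),
$$\varphi(r)\le C\big(I(P_{s+r})+I(P_{s'-r})\big)\le-4C\varphi'(r)\quad\text{a.e.}$$
Hence $\varphi(r)\le C\mathcal Ee^{-cr}$.

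By (16) and the chain rule, $H(P_t|\pi)$ and the absolute value of its derivative are at most $C(\|v\|^2+I)$. The interval $[s+r,s'-r]$ has length at least one, so $H(P_t|\pi)\le C\varphi(r)$ on it. Taking $r=\min(t-s,s'-t,r_0)$ gives the required estimate on the run. The bad intervals and the maximal runs form the partition. ∎

## 6. Proof of Theorem 4(a)

Constants in this section depend only on $\kappa$ and $L$. Put $K=\sqrt{\mathcal E}$ and $\varepsilon=Ke^{-\kappa T/2}$. We may assume $T^3\varepsilon\le1$.

Let $P^1,P^2$ be bridges, with expectations $E_i$, controls $\alpha^i$, operators $\mathsf H^i$, and $b^i_t=-\nabla W*P^i_t$. Set
$$\bar P=\tfrac12(P^1+P^2),\qquad\bar b=\tfrac12(b^1+b^2),\qquad\delta=\tfrac12(b^1-b^2),\qquad w_t=\sup_x|\delta_t(x)|.$$
Write $P^1=(1+\theta)\bar P$ and $P^2=(1-\theta)\bar P$, and let $\eta=\|\theta\|_{L^2(\bar P)}\le1$. With $\|\cdot\|_2$ the norm of $L^2(0,T)$, we shall show that
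$$N:=K\eta+\|w\|_2=0.$$

Let $m_t=\sum_i\|\alpha^i_t\|_{L^2(P^i)}$. By (4) and (10), and then by summing over unit intervals,
$$\Big(\int_0^tm^2\Big)^{1/2}+\int_0^tm\le CKe^{-\kappa(T-t)},\qquad\int_0^Te^{-\kappa t}m_t\,dt\le CTKe^{-\kappa T}.\tag{19}$$
By (8), $w_t\le\frac L2\mathcal W_1(P^1_t,P^2_t)\le CKe^{-\kappa(T-t)}$.

For a bounded progressive process $\zeta$ on path space, define
$$\Lambda(\zeta)=E_1\int_0^T\alpha^1\cdot\zeta\,dt-E_2\int_0^T\alpha^2\cdot\zeta\,dt.$$

**Step 1: a general bound on $\Lambda$.** Suppose $|\zeta_t|\le z_t$ with $z$ deterministic. Let $Z=\int\zeta\cdot(dX-\bar b\,dt)$. Then
$$\Lambda(\zeta)=2E_{\bar P}[\theta Z]-2E_{\bar P}\int\zeta\cdot\delta\,dt,\qquad\|Z\|_{L^2(P^i)}\le\|z\|_2+\int z(m+w).$$
Hence
$$|\Lambda(\zeta)|\le2\eta\Big(\|z\|_2+\int zm\Big)+4\int zw.\tag{20}$$

**Step 2: $w$ controls $\eta$.** Since $\bar P$ is admissible,
$$\mathcal C_T+\tfrac12\sum_iH(P^i|\bar P)\le\tfrac12\sum_iH(P^i|\Gamma(\bar P))\le\mathcal C_T+\tfrac12\Lambda(\delta)+\tfrac12\|w\|_2^2.$$
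The second inequality holds because the drift differences are $\alpha^1+\delta$ and $\alpha^2-\delta$.

As $(1+\theta)\log(1+\theta)+(1-\theta)\log(1-\theta)\ge\theta^2$, we get $\eta^2\le\Lambda(\delta)+\|w\|_2^2$. Applying (20) with $z=w$ and solving for $\eta$ gives
$$\eta\le5\|w\|_2+2\int mw.\tag{21}$$

**Step 3: early forcing has little effect.** We claim that
$$t\le T/2,\quad|\zeta|\le1_{[0,t]}\quad\Longrightarrow\quad|\Lambda(\zeta)|\le CT^2e^{-\kappa(T-t)}N.\tag{22}$$

Let $\zeta^0_s=\zeta_s-E_1\zeta_s$. Since $E_i\alpha^i=0$, we have $\Lambda(\zeta^0)=\Lambda(\zeta)$. By Picard iteration among bounded progressive processes, solve
$$\dot\xi+\mathsf H^1\xi=\zeta^0,\qquad\xi_0=0.$$
Because $W$ is even, $E_1\xi_s=0$ and $E_1[\xi_s\cdot\mathsf H^1_s\xi_s]\ge\kappa E_1|\xi_s|^2$. Thus $\|\xi_s\|_{L^2(P^1)}\le Ce^{-\kappa(s-t)}$ for all $s$. On every path,
$$\tfrac d{ds}|\xi_s|\le-\kappa|\xi_s|+L\|\xi_s\|_{L^2(P^1)}+2\cdot1_{s\le t}.$$
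Hence $\sup|\xi_s|\le CTe^{-\kappa(s-t)}$.

Let $\chi(s)=\min(1,T-s)$. Apply (9) to the same process $\chi\xi$ under both bridges and subtract. This gives
$$\Lambda(\zeta)=\Lambda(\xi1_{[T-1,T]})+E_2\int_0^T\chi\,\alpha^2\cdot(\mathsf H^2-\mathsf H^1)\xi\,ds.$$
By (19) and (20), the first term is at most $CTe^{-\kappa(T-t)}N$ in absolute value. Since $|(\mathsf H^2_s-\mathsf H^1_s)\xi_s|\le4L\eta\sup|\xi_s|$, (19) bounds the second by $CT^2e^{-\kappa(T-t)}K\eta$. This proves (22).

**Step 4: forward stability.** Let $t\le T/2$. Let $Y$ have law $Q=\Gamma(\bar P)$, and let $r_t$ be the total mass of $|\bar P_t-Q_t|$. Pinsker's inequality on $[0,t]$ gives
$$r_t\le\Big(\int_0^t(m+w)^2\Big)^{1/2}\le CKe^{-\kappa(T-t)}.$$
In particular, $T\int_0^{T/2}r\le CT\varepsilon\le C$.

Take $\phi\in C^1$ with $|\nabla\phi|\le1$, and let $f_s(x)=E[\phi(Y_t)\,|\,Y_s=x]$. Since $\nabla\bar b\le0$, we have $|\nabla f_s|\le1$. Apply Itô's formula under $P^1$ and $P^2$, after mollifying $\phi$ and $\bar b$ in space, and pass to the limit. We obtain
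$$\tfrac12\int\phi\,d(P^1_t-P^2_t)=\tfrac12\Lambda(\nabla f\,1_{[0,t]})+\int_0^t\!\!\int\nabla f_s\cdot\delta_s\,d\bar P_s\,ds.$$

Let $\Xi$ solve $\dot\Xi=\nabla\bar b(Y)\Xi+\delta(Y)$ with $\Xi_0=0$. By the Markov property and variation of constants, the last term above equals $E[\nabla\phi(Y_t)\cdot\Xi_t]$ when $\bar P_s$ is replaced by $Q_s$. So (22) gives
$$\Big|\tfrac12\int\phi\,d(P^1_t-P^2_t)-E[\nabla\phi(Y_t)\cdot\Xi_t]\Big|\le R_t:=CT^2e^{-\kappa(T-t)}N+\int_0^trw.$$
Choose $\phi(y)=-e\cdot\nabla W(x-y)/L$ for unit vectors $e$. Then, for every $x$,
$$\big|\delta_t(x)-E[\nabla^2W(x-Y_t)\Xi_t]\big|\le LR_t.\tag{23}$$

Since $\nabla\bar b_t=-\nabla^2W*\bar P_t$, it follows that
$$|\dot\Xi_t+\mathsf H^Q_t\Xi_t|\le Lr_t|\Xi_t|+LR_t.$$
The operator $\mathsf H^Q_t$ is nonnegative on $L^2(Q)$, and $R_t$ is nondecreasing. Gronwall's lemma gives $\|\Xi_t\|_{L^2}\le CTR_t$. By (23), $w_t\le CTR_t$. Since $T\int_0^{T/2}r\le C$, a second application of Gronwall's lemma gives
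$$w_t\le CT^3e^{-\kappa(T-t)}N\qquad(t\le T/2).$$

**Step 5: conclusion.** Apply Step 4 also to the reversed bridges, which have the same $K$ and $N$. Then $w_t\le CT^3Ne^{-\kappa\max(t,T-t)}$ on all of $[0,T]$. By (21) and (19),
$$N\le6K\|w\|_2+2K\int mw\le C(T^3\varepsilon+T^4\varepsilon^2)N.$$
The hypothesis says that $T^3\varepsilon\le\sqrt c$. For small $c$ this forces $N=0$, so $P^1=P^2$. ∎

## 7. Proof of Theorem 4(b)

We construct symmetric data for which no symmetric path law is optimal. We first treat a potential close to $\frac12|x|^2$ and a horizon $T\ge1$, and then rescale.

**The data.** Fix a smooth $k\ge0$ supported in $[\frac12,1]$, with $\int k=1$. For $A\ge1$ and $\ell\ge AT$, let
$$W=\tfrac12|x|^2+u,\qquad u(x)=A\int_0^{|x|/\ell}k(s)\,\frac{ds}s.$$
Below, $C$ and $O(1)$ depend only on $d$ and $k$. We have
$$x\cdot\nabla u=Ak(|x|/\ell),\qquad0\le u\le2A,\qquad|\nabla u|\le CA/\ell,\qquad|\nabla^2u|\le CA/\ell^2.$$

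Let $R=2\ell\cosh(T/2)$. Let $\mu$ be uniform on the two balls of radius $1/R$ centered at $\pm Re_1$. Define $\nu$ in the same way with $\pm Re_2$.

Let $\mathsf O$ be the law of $dX=-X\,dt+dB$ with $X_0\sim\mu$. Let $\Pi$ be the mixture of the pinned laws of $\mathsf O$, with endpoints distributed as $\mu\otimes\nu$.

**The cost.** Let $Q$ be admissible, with finite cost and centered marginals. Write its drift as $-X+\beta$. Then
$$H(Q|\Gamma(Q))=\tfrac12E\int_0^T|\beta_t+\nabla u*Q_t(X_t)|^2dt.$$
Let $Z=X-\tilde X$, where $\tilde X$ is an independent copy of $X$. Itô's formula gives
$$\tfrac d{dt}Eu(Z_t)=2E[\beta_t\cdot\nabla u*Q_t(X_t)]-A\,Ek(|Z_t|/\ell)+E\operatorname{tr}\nabla^2u(Z_t).$$

Up to functions of a single endpoint, $\log(d\Pi/d\mathsf O)=-X_0\cdot X_T/\sinh T$. Moreover $|X_0\cdot X_T|\le3$. Since $\frac12E\int|\beta|^2=H(Q|\mathsf O)$, there is a number $c_0$ independent of $Q$ such that
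$$H(Q|\Gamma(Q))=c_0+H(Q|\Pi)+\frac A2\int_0^TEk(|Z_t|/\ell)\,dt+O(1).\tag{24}$$

Let $\sigma=\operatorname{sign}(X_0\cdot e_1)$ and $\sigma'=\operatorname{sign}(X_T\cdot e_2)$. Put
$$\gamma_t=\frac{\sigma\sinh(T-t)\,e_1+\sigma'\sinh(t)\,e_2}{\sinh(T/2)},\qquad\Phi(Q)=\int_0^TE_{Q\otimes Q}\,k(|\gamma_t-\tilde\gamma_t|)\,dt.$$
Under $\Pi$, given the endpoints, $X_t$ is Gaussian. Its mean is within $2/R$ of $\ell\gamma_t$, and its covariance is at most $\frac12\mathrm{Id}$. The entropy inequality therefore gives
$$E_Q|X_t-\ell\gamma_t|^2\le C(1+H(Q|\Pi)).$$

So replacing the integral in (24) by $\Phi(Q)$ changes the cost by at most
$$C\frac{AT}{\ell}\sqrt{1+H(Q|\Pi)}\le H(Q|\Pi)+C.$$
Thus
$$\tfrac A2\Phi(Q)-C\le H(Q|\Gamma(Q))-c_0\le\tfrac A2\Phi(Q)+2H(Q|\Pi)+C.\tag{25}$$

**Symmetry breaking.** The law $Q^*=\Pi(\,\cdot\,|\,\sigma=\sigma')$ is admissible and centered, and $H(Q^*|\Pi)=\log2$. Under $Q^*\otimes Q^*$, the difference $\gamma_t-\tilde\gamma_t$ is $0$ or $2\gamma_t$. Since $|\gamma_t|\ge1$, we get $\Phi(Q^*)=0$. Hence $\mathcal C_T\le c_0+C$.

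Suppose that a bridge $P$ is invariant under $x_2\mapsto-x_2$. Then $(\sigma,\sigma')$ is uniform on $\{\pm1\}^2$. With probability $1/4$, two independent copies share $\sigma$ and have opposite $\sigma'$. On that event,
$$|\gamma_t-\tilde\gamma_t|=2\sinh t/\sinh(T/2).$$
On $[0,T/2]$ this quantity rises from $0$ to $2$ with speed at most $2\coth(1/2)<5$. Therefore $\Phi(P)\ge1/20$, and (25) gives $\mathcal C_T\ge c_0+A/40-C$.

This is a contradiction once $A=A(d)$ is large. Fix such an $A$. Then every bridge differs from its mirror image, which is also a bridge.

Finally, $\tilde F(\mu)=\tilde F(\nu)\le d\log R+(R+1)^2+C$ and $\inf\tilde F\ge-C$. So $\mathcal E\le C\ell^2e^T$.

**Rescaling.** Given $\kappa<L$ and $T\ge\max(2,1/\kappa)$, put $s=(L-\kappa)/T$ and $\omega=\kappa+s$. Use the example above with horizon $\omega T=\kappa T+L-\kappa$ and with $\ell=C_1T$. Choose $C_1=C_1(\kappa,L,d)$ so large that $\ell\ge A\omega T$ and $\omega|\nabla^2u|\le s$.

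The map $X_t\mapsto X_{\omega t}/\sqrt\omega$ preserves costs and $F$. It turns the horizon into $T$ and the potential into $W(\sqrt\omega\,\cdot)$, whose Hessian lies between $\kappa$ and $\kappa+2s\le L$. The endpoints satisfy $\mathcal E\le C(\kappa,L,d)\,T^2e^{\kappa T}$. ∎
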